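\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Hp}{\mathbb H}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Bf}{\mathcal B}
\newcommand{\ii}{\mathrm i}
\newcommand{\tp}{\mathsf T}
\newcommand{\cmp}{\circledast}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\per}{per}

\title[Composition of ultraspherical expansions]{A Grace--Szeg\H{o} Composition Theorem for Legendre and Ultraspherical Expansions}
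\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a composition theorem for polynomials expanded in ultraspherical
polynomials of index $\lambda\in[-1/6,1/2]$, a range that includes Legendre
expansions. If two polynomials have their zeros in ellipses whose foci are
the ends of the interval of orthogonality, then so does their composition,
and the logarithmic radii of the ellipses add. The theorem fails for every
$\lambda>1/2$ in every degree at least two. It follows that one test
polynomial decides whether a multiplier preserves the polynomials of a
given degree with all zeros in the interval. The proof rests on a
one-parameter extension of Grace's apolarity theorem, in which pairs of
permutations are weighted by their number of cycles. The weighted sum is a
quadratic form of Lorentzian signature, and this excludes the real
singularities through which nonvanishing could be lost. We also prove the
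composition theorem for Jacobi parameters $(m,0)$, $m=0,1,2,\ldots$, and
show that it can hold in all degrees for $(\alpha,\beta)$ only if
$\beta\le0$ and $\alpha-\beta$ is a nonnegative integer. Applications give
a contraction inequality for zeros and the optimal zero strip for Legendre
spectral multipliers in each degree.
\end{abstract}
\maketitle

\section{Introduction and main results}

We study how the zeros of a polynomial move when its Jacobi coefficients
are multiplied by given numbers. For the monomial basis the basic result is
the composition theorem of Grace and Szeg\H{o} \cite{Grace,Szego22}. If
$\sum\binom nkf_kz^k$ and $\sum\binom nkg_kz^k$ have degree $n$ and have
their zeros in $|z|\le e^r$ and $|z|\le e^{r'}$, then
$\sum\binom nkf_kg_kz^k$ has its zeros in $|z|\le e^{r+r'}$. Thus the image
of $(1+z)^n$ controls the action of a diagonal operator on a whole class of
polynomials.

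Operators diagonal in a Jacobi basis arise in Jin's work on centered
binomial samples of entire functions and completed $L$-functions
\cite{Jin}. The real quotient of such a sample is the image of a monomial
under a Jacobi multiplier. To compose multipliers, Jin has to control them
on a larger class of inputs, and he does so for operators of order two and
four by separate arguments. This suggests a general question. Does the
image of the monomial already decide whether an arbitrary Jacobi multiplier
keeps zeros in the interval?

The answer depends on the basis. It is positive for Legendre polynomials
and on an interval of ultraspherical indices ending exactly at the Legendre
index. In this range there is a full composition theorem, with confocal
ellipses in place of concentric disks.

\subsection*{Jacobi composition and the sharp ultraspherical bound}
We use the normalization of \cite{Jin}. For $\kappa_0,\kappa_1>0$ put
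$\sigma=\kappa_0+\kappa_1$ and
\[
 J=x(x-1)D_x^2+(\sigma x-\kappa_0)D_x,\qquad
 R_k(x)={}_2F_1(-k,k+\sigma-1;\kappa_0;x).
\]
Then $JR_k=\lambda_kR_k$ with $\lambda_k=k(k+\sigma-1)$. The polynomial
$R_k$ is proportional to $P_k^{(\alpha,\beta)}(1-2x)$, where
$(\alpha,\beta)=(\kappa_0-1,\kappa_1-1)$ \cite[Chapter~IV]{SzegoOP}. The
case $\kappa_0=\kappa_1=\kappa$ is ultraspherical of index
$\kappa-\frac12$, and $\kappa=1$ is the Legendre case.

Fix $n\ge1$. Rodrigues' formula gives
\[
 x^n=\sum_{k=0}^nw_{n,k}R_k(x),\qquad
 w_{n,k}=(-1)^k\binom nk
 \frac{(\kappa_0)_n}{(k+\sigma-1)_k\,(2k+\sigma)_{n-k}}\ne0,
\]
where $(a)_k$ is the rising factorial. For $f=\sum w_{n,k}f_kR_k$ and
$g=\sum w_{n,k}g_kR_k$, define the \emph{Jacobi composition}
\[
 f\cmp g=\sum_{k=0}^nw_{n,k}f_kg_kR_k.
\]
Its identity is $x^n$, and it multiplies the coefficients of $x^n$. For
$r\ge0$ let
\[
 E_r=\{\sin^2(\theta/2):|\Im\theta|\le r\}.
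\]
This is a filled ellipse with foci $0$ and $1$, and $E_0=[0,1]$. Write
$\Pc_n(r)$ for the complex polynomials of exact degree $n$ with all zeros
in $E_r$.

\begin{theorem}[Ultraspherical composition theorem]\label{thm:main}
Let $\kappa_0=\kappa_1=\kappa$. If $1/3\le\kappa\le1$, then
\begin{equation}\label{eq:composition}
 f\in\Pc_n(r),\quad g\in\Pc_n(r')
 \quad\Longrightarrow\quad f\cmp g\in\Pc_n(r+r')
\end{equation}
for all $n\ge1$ and $r,r'\ge0$. The upper bound on $\kappa$ is optimal:
for every $\kappa>1$ and every $n\ge2$, the implication fails with
$r=r'=0$.
\end{theorem}

For unequal parameters there is also an integrality obstruction.

\begin{theorem}[Unequal endpoint parameters]\label{thm:unequal}
Let $\kappa_0,\kappa_1>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\kappa_1=1$ and $\kappa_0$ is an integer, or if
$(\kappa_0,\kappa_1)=(3/2,1/2)$, then \eqref{eq:composition} holds for all
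$n,r,r'$.
\item If $\Pc_n(0)$ is closed under $\cmp$ for every $n$, then
$\kappa_1\le1$ and $\kappa_0-\kappa_1$ is a nonnegative integer.
\end{enumerate}
\end{theorem}

Call $(\kappa_0,\kappa_1)$ \emph{admissible} if it is covered by the
positive part of either theorem. The two Chebyshev cases $(1/2,1/2)$ and
$(3/2,1/2)$ are forms of the classical theorem for reciprocal polynomials.
In the family $(\nu,2-\nu)$ of \cite{Jin}, the composition theorem holds in
all degrees exactly for $\nu=1$ and $\nu=3/2$. We do not decide the
remaining pairs allowed by Theorem~\ref{thm:unequal}(ii). They are listed at
the end of Section~\ref{sec:sharp}.

\subsection*{Multipliers and a single test polynomial}
A \emph{Jacobi multiplier} is a linear map $T$ with $TR_k=\gamma_kR_k$ for
all $k$. In degree at most $n$ we have $Tf=f\cmp Tx^n$. Hence
\eqref{eq:composition} gives the following characterization.

\begin{corollary}[One-polynomial criterion]\label{cor:test}
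For admissible parameters, a Jacobi multiplier $T$ and $n\ge1$, the
following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $Tx^n\in\Pc_n(0)$;
\item $T\Pc_n(0)\subseteq\Pc_n(0)$;
\item $T\Pc_n(r)\subseteq\Pc_n(r)$ for every $r\ge0$.
\end{enumerate}
\end{corollary}

For example, let $P_k$ be the Legendre polynomials and let all $\gamma_k$
be nonzero. The map $P_k\mapsto\gamma_kP_k$ preserves the property of having
all zeros in $[-1,1]$ if and only if each of the polynomials
\begin{equation}\label{eq:legendre-test}
 \sum_{k=0}^n\binom{2n+1}{n-k}(2k+1)\gamma_kP_k\qquad(n\ge1)
\end{equation}
has that property. They take the place of the Jensen polynomials in the
theorem of P\'olya and Schur \cite{PolyaSchur}. Section~\ref{sec:applications}
derives a contraction inequality for zeros. It also finds the widest strip
for the zeros of an even entire function $F$ which guarantees that
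$\gamma_k=F(k+\frac12)$ passes the test in degree $n$.

\subsection*{The apolarity theorem behind the composition}
Let $\Hp$ be the open upper half-plane. For $s,t\in\C^n$ and $\pi\in S_n$,
put
\[
 M_\pi=\prod_{i=1}^n(s_i-t_{\pi(i)}).
\]
Grace's apolarity theorem states that
\begin{equation}\label{eq:grace}
 \per(s_i-t_j)=\sum_{\pi\in S_n}M_\pi\ne0
 \qquad\bigl(s\in\Hp^n,\ t\in(-\Hp)^n\bigr);
\end{equation}
see \cite[Chapter~3]{RS}, and \cite{BHVW,Ruelle} for this formulation. Let
$c(\pi,\rho)$ be the number of cycles of $\pi^{-1}\rho$, fixed points
included, and define
\[
 Z_\kappa(s,t)=\sum_{\pi,\rho\in S_n}\kappa^{c(\pi,\rho)}M_\pi M_\rho.
\]

\begin{theorem}[Cycle-weighted Grace theorem]\label{thm:grace}
If $1/3\le\kappa\le1$ and $n\ge1$, then $Z_\kappa(s,t)\ne0$ for all
$s\in\Hp^n$ and $t\in(-\Hp)^n$.
\end{theorem}

At $\kappa=1$ the sum is the square of the permanent in \eqref{eq:grace}.
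At $\kappa=1/2$ it is a multiple of such a permanent of order $2n$. We
reach the other values by continuation in $\kappa$. For $0<\kappa<1$, the
sum is a Lorentzian quadratic form in the vector $(M_\pi)$. At a real
singular zero, the signature bounds a mixed second derivative from above,
while nonvanishing in the half-planes bounds it from below. The two bounds
are incompatible when $|2\kappa-1|<\kappa$. The theorem is false for
$\kappa>1$ and for $0<\kappa<1/13$ (Example~\ref{ex:cubic}).

\subsection*{Related preservation results}
Preservers of circular domains and their boundaries are classified in
\cite{BB}. Br\"and\'en \cite[Theorem~3.1]{Branden} has recently
characterized all real linear preservers of a compact interval. In degree
$n$ on $[0,1]$, his criterion tests every polynomial
$x^i(x-1)^j(x-a)^k$ with $a\in[0,1]$ and $i+j+k=n$. For admissible
multipliers, Corollary~\ref{cor:test} replaces these families by $x^n$ and
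also controls complex zeros. Leake's interval theorem
\cite[Theorem~7.8]{Leake} concerns operators that preserve all real-rooted
polynomials, as does the work on Legendre and Jacobi multiplier sequences
in \cite{BY,BDFU,CFP}. Our operators need not do so. In the Legendre case,
$J-2$ sends $x^2$ to $4x(x-1)$, but it sends $(2x-1)^2-4$ to
$4(2x-1)^2+6$.

As an algebraic operation, $\cmp$ is the convolution of the cyclic pair
$(J,x^n)$ in the sense of Mart\'inez-Finkelshtein, Morales, Perales and
Wolfs \cite{MMPW}. Their framework includes the Jacobi operator as well as
the finite free convolutions of \cite{GM,MSS}. They point out that the
algebraic structure does not determine the behavior of zeros, which is our
subject. The strategy of excluding contacts at a first loss of preservation
is used in \cite{Jin}. Here it is applied to a polynomial in $2n$ variables.

Section~\ref{sec:dictionary} expresses the composition as a cycle sum.
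Sections~\ref{sec:contacts}--\ref{sec:continuation} prove
Theorem~\ref{thm:grace} and the positive parts of Theorems~\ref{thm:main}
and \ref{thm:unequal}. Section~\ref{sec:sharp} proves the negative parts,
and Section~\ref{sec:applications} contains the applications.

\section{From Jacobi expansions to cycle sums}\label{sec:dictionary}

\subsection{A generating function for the composition}
Logarithmic differentiation gives, for $k+\ell=n$,
\begin{equation}\label{eq:gauge}
 \frac{J[x^k(1-x)^\ell]}{x^k(1-x)^\ell}
 =\lambda_n-\frac{k(k+\kappa_0-1)}x-\frac{\ell(\ell+\kappa_1-1)}{1-x}.
\end{equation}
For $\deg f\le n$, let $f^h(X,Y)$ be the form of degree $n$ with
$f^h(x,1-x)=f(x)$. For a power series $\Phi$ in $u=(u_1,u_2)$ and
$v=(v_1,v_2)$, write
\[
 [f,g;\Phi]=f^h(\partial_{u_1},\partial_{u_2})\,
 g^h(\partial_{v_1},\partial_{v_2})\,\Phi\big|_{u=v=0}.
\]

\begin{lemma}[Composition kernel]\label{lem:kernel}
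Put $Q=(1-u_1v_1)(1-u_2v_2)+(1-x)(u_1-u_2)(v_1-v_2)$. For all
$\kappa_0,\kappa_1>0$,
\[
 n!\,(\kappa_0)_n\,(f\cmp g)(x)
 =\bigl[f,g;(1-u_2v_2)^{\kappa_0-\kappa_1}Q^{-\kappa_0}\bigr].
\]
\end{lemma}

\begin{proof}
We first evaluate at $x=1$. Consider the bilinear form
\[
 \langle f,g\rangle=[f,g;(1-u_1v_1)^{-\kappa_0}(1-u_2v_2)^{-\kappa_1}].
\]
The monomials $X^kY^\ell$ are orthogonal, with squared norms
$k!\,\ell!\,(\kappa_0)_k(\kappa_1)_\ell$. The adjoint of multiplication by
$X+Y$, from degree $n-1$ to degree $n$, is therefore
\[
 L=X\partial_X^2+\kappa_0\partial_X+Y\partial_Y^2+\kappa_1\partial_Y.
\]
By \eqref{eq:gauge}, $(X+Y)L$ represents $\lambda_n-J$. Thus $J$ is
symmetric. Its eigenvalues are distinct, so every Jacobi multiplier is
symmetric. Applying this to composition with $f$ gives
\begin{equation}\label{eq:at-one}
 n!\,(\kappa_0)_n(f\cmp g)(1)=\langle f\cmp g,x^n\rangle
 =\langle g,f\cmp x^n\rangle=\langle f,g\rangle.
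\end{equation}

For $j\ge k$, the derivative $R_j^{(k)}$ is a Jacobi polynomial with
parameters $(\kappa_0+k,\kappa_1+k)$. Differentiating the expansions of
$x^n$, $f$ and $g$ shows that
\[
 (f\cmp g)^{(k)}=\frac{(n-k)!}{n!}\,f^{(k)}\cmp g^{(k)},
\]
where the right side is formed in degree $n-k$ with the shifted parameters.
Also $(f')^h=(\partial_X-\partial_Y)f^h$. So differentiating $f$ inside the
bracket amounts to multiplying $\Phi$ by $u_1-u_2$, and similarly for $g$.
Now \eqref{eq:at-one}, with the shifted parameters, gives
\[
 n!\,(\kappa_0)_n(f\cmp g)^{(k)}(1)
 =(\kappa_0)_k\left[f,g;\frac{(u_1-u_2)^k(v_1-v_2)^k}
 {(1-u_1v_1)^{\kappa_0+k}(1-u_2v_2)^{\kappa_1+k}}\right].
\]
Both sides vanish for $k>n$. Multiply by $(x-1)^k/k!$ and sum the binomial
series.
\end{proof}

\subsection{Paths, cycles and polarization}
To treat unequal parameters at the same time, fix an integer $m\ge0$. Take
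a bipartite graph with $n+m$ vertices on each side, and call the last $m$
on each side \emph{extra}. For $\pi\in S_{n+m}$ and $\rho\in S_n$, draw red
edges $(i,\pi(i))$ and blue edges $(i,\rho(i))$. The components are
alternating cycles, double edges included, and $m$ paths. Each path joins an
extra left vertex to an extra right vertex. Let $c(\pi,\rho)$ count the
cycles. For $s,t\in\C^{n+m}$ put
\[
 Z_{\kappa,m}(s,t)=\sum_{\pi,\rho}\kappa^{c(\pi,\rho)}
 \prod_{i=1}^{n+m}(s_i-t_{\pi(i)})\prod_{i=1}^{n}(s_i-t_{\rho(i)}).
\]
Thus $Z_{\kappa,0}=Z_\kappa$. We say that $Z_{\kappa,m}$ has the
\emph{Grace property} if it has no zero with all $s_i\in\Hp$ and all
$t_j\in-\Hp$.

The sum is at most quadratic in each nonextra variable. Its
\emph{polarization} $\widehat Z_{\kappa,m}$ assigns a pair of points to each
nonextra vertex and averages over the two ways of giving them to the red
and blue edges there. In each variable, this replaces $a+2bz+cz^2$ by
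$a+b(z+z')+czz'$. The Grace--Walsh--Szeg\H{o} theorem \cite[Chapter~3]{RS}
says that if the first expression has no zero in an open half-plane, then
the second has none with $z,z'$ in that half-plane. Hence the Grace
property passes to $\widehat Z_{\kappa,m}$.

If $\varphi(z)=(az+b)/(cz+d)$ with $ad-bc=1$, then
\begin{equation}\label{eq:mobius}
 \varphi(z)-\varphi(z')=\frac{z-z'}{(cz+d)(cz'+d)}.
\end{equation}
A M\"obius map that keeps all points finite thus multiplies all terms of
either sum by one nonzero factor. In particular, the two half-planes may be
replaced by the inside and the outside of a circle.

\begin{proposition}[The composition as a cycle sum]\label{prop:dictionary}
Let $(\kappa_0,\kappa_1)=(\kappa+m,\kappa)$ with $\kappa>0$, and let
\[
 f(x)=\prod_{i=1}^n\bigl(x-\sin^2(\theta_i/2)\bigr),\qquad
 g(x)=\prod_{j=1}^n\bigl(x-\sin^2(\phi_j/2)\bigr)
\]
with complex $\theta_i,\phi_j$. For $\theta\in\C$, evaluate
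$\widehat Z_{\kappa,m}$ at the left pairs $e^{\ii(\theta\pm\theta_i)}$ and
the right pairs $e^{\pm\ii\phi_j}$, with $e^{\ii\theta}$ at the extra left
vertices and $1$ at the extra right vertices. The result is a nonzero
multiple of
\[
 \sin^m(\theta/2)\,(f\cmp g)\bigl(\sin^2(\theta/2)\bigr).
\]
\end{proposition}

\begin{proof}
First replace the edge weights $s_i-t_j$ by $p_i^\tp q_j$, where
$p_i,q_j\in\C^2$. Put one vector $p$ at all extra left vertices and one
vector $q$ at all extra right vertices. For $i,j\le n$ set
$A_i=p_ip_i^\tp$ and $B_j=q_jq_j^\tp$. The products of the edge weights along
a cycle and along a path have the respective forms
\[
 \tr(B_{j_1}A_{i_1}\cdots B_{j_k}A_{i_k}),\qquad
 p^\tp B_{j_1}A_{i_1}\cdots B_{j_k}A_{i_k}q.
\]
Let $A=\sum y_iA_i$ and $B=\sum z_jB_j$. A colored cycle of length $2k$
occurs $k$ times in $\tr((BA)^k)$, and
$\exp(\kappa\sum_{k\ge1}\tr((BA)^k)/k)=\det(I-BA)^{-\kappa}$. The sum over
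$(\pi,\rho)$ is therefore the coefficient of $y_1\cdots y_nz_1\cdots z_n$ in
\begin{equation}\label{eq:master}
 m!\,\bigl(p^\tp(I-BA)^{-1}q\bigr)^m\det(I-BA)^{-\kappa}.
\end{equation}
The factor $m!$ assigns right ends to the paths. This is the standard cycle
expansion of a power of a determinant; compare \cite{FZ,VereJones}. The
coefficient is linear in each $A_i$ and $B_j$. Hence polarization replaces
$A_i$ by $\frac12(p_ip_i'^\tp+p_i'p_i^\tp)$, and likewise $B_j$.

Now put $x=\sin^2(\theta/2)$ and
\[
 e(\phi)=\begin{pmatrix}\cos(\phi/2)\\ \sin(\phi/2)\end{pmatrix},\qquad
 O=\begin{pmatrix}\sin(\theta/2)&-\cos(\theta/2)\\
 \cos(\theta/2)&\sin(\theta/2)\end{pmatrix}.
\]
Take the left pairs $e(\pm\theta_i)$, the right pairs $Oe(\pm\phi_j)$, and
$p=e(0)$, $q=Oe(0)$. Then
$A_i=\diag(\cos^2(\theta_i/2),-\sin^2(\theta_i/2))$, and the corresponding
factor of $f^h$ is $X\cos^2(\theta_i/2)-Y\sin^2(\theta_i/2)$. The same holds
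for $O^\tp B_jO$ and $g^h$. Thus we may write $A=U=\diag(u_1,u_2)$ and
$B=OVO^\tp$ with $V=\diag(v_1,v_2)$, and extraction of the coefficient
becomes $[f,g;\,\cdot\,]$. Since $O^\tp O=I$ and $\det O=1$,
\begin{gather*}
 \det(I-BA)=1-\sum_{a,b=1}^2u_av_bO_{ab}^2+u_1u_2v_1v_2=Q,\\
 \adj(I-BA)\,O=O-\adj(U)\,O\adj(V).
\end{gather*}
It follows that $p^\tp(I-BA)^{-1}q=\sin(\theta/2)(1-u_2v_2)/Q$. By
\eqref{eq:master} and Lemma~\ref{lem:kernel}, the polarized sum equals
$m!\,n!\,(\kappa_0)_n\sin^m(\theta/2)(f\cmp g)(x)$. Finally,
\[
 e(\phi)^\tp Oe(\psi)=\sin\frac{\theta+\phi-\psi}2
 =\frac{e^{-\ii(\theta+\phi)/2}e^{-\ii\psi/2}}{2\ii}
 \bigl(e^{\ii(\theta+\phi)}-e^{\ii\psi}\bigr).
\]
Each point is used exactly once in every term of the polarized sum. So the
prefactors have the same nonzero product in all terms.
\end{proof}

\begin{corollary}[Reduction to the Grace property]\label{cor:reduction}
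If $Z_{\kappa,m}$ has the Grace property, then \eqref{eq:composition} holds
in degree $n$ for $(\kappa_0,\kappa_1)=(\kappa+m,\kappa)$.
\end{corollary}

\begin{proof}
We may take $f$ and $g$ monic, with $|\Im\theta_i|\le r$ and
$|\Im\phi_j|\le r'$. Then $f\cmp g$ is monic of degree $n$. A point outside
$E_{r+r'}$ is $\sin^2(\theta/2)$ with $\Im\theta>r+r'$. In
Proposition~\ref{prop:dictionary}, the left points have modulus at most
$e^{r-\Im\theta}<e^{-r'}$, and the right points have modulus at least
$e^{-r'}$. A circle separates them, so the sum is nonzero.
\end{proof}

\subsection{The two permanental weights}

\begin{lemma}[Cases given by Grace's theorem]\label{lem:classical}
The Grace property holds for $Z_{1,m}$ with any $m\ge0$, and for
$Z_{1/2,m}$ with $m\in\{0,1\}$.
\end{lemma}

\begin{proof}
The sum $Z_{1,m}$ is a product of two permanents of the form
\eqref{eq:grace}, of orders $n+m$ and $n$.

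For $m\le1$, form the permanent of order $2n+m$ in which each nonextra
variable is listed twice. Its terms project to bipartite multigraphs with
degree two at the nonextra vertices and degree one at the extra ones.
Suppose such a multigraph has $d$ double edges and $e$ longer cycles. It
arises from $2^{2n-d}$ terms of the permanent. It also arises from $2^e$
pairs $(\pi,\rho)$, each of weight $2^{-d-e}$, because the coloring of the
path, if there is one, is forced. Hence the permanent is $4^nZ_{1/2,m}$,
and \eqref{eq:grace} applies.
\end{proof}

Together with Corollary~\ref{cor:reduction}, this proves
Theorem~\ref{thm:unequal}(i), including the Legendre case.

\section{Lorentzian signature and real contacts}\label{sec:contacts}

In this section $m=0$ and $Z=Z_\kappa$. Write $M=(M_\pi)_{\pi\in S_n}$ and
\[
 \Bf(y,y')=\sum_{\pi,\rho}\kappa^{c(\pi,\rho)}y_\pi y'_\rho,
 \qquad\text{so that}\qquad Z=\Bf(M,M).
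\]
We put $\partial_i=\partial/\partial s_i$, $Z_i=\partial_iZ$ and
$Z_{ij}=\partial_i\partial_jZ$. The vector $M$ is affine in each variable.

\subsection{Signature and coincident points}

\begin{lemma}[Lorentzian signature]\label{lem:signature}
There is a subspace $\mathcal V\subseteq\R^{S_n}$ which contains $M$ for all
real $s,t$ and on which, for $0<\kappa<1$, the form $\Bf$ is nondegenerate
with exactly one positive square.
\end{lemma}

\begin{proof}
The matrix of $\Bf$ is multiplication by the central element
$\sum_\pi\kappa^{c(1,\pi)}\pi$ of the group algebra. By Jucys' formula
\cite{Jucys}, this element acts on the isotypic component of a Young
diagram as the scalar $\prod(\kappa+b-a)$, where $(a,b)$ runs over the row
and column indices of its boxes. These components are orthogonal for the
standard inner product.

Since $s_i-t_j=(s_i,1)\cdot(1,-t_j)$, the function $\pi\mapsto M_\pi$ is a
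matrix coefficient of the action of $S_n$ on $(\R^2)^{\otimes n}$. By
Schur--Weyl duality \cite[Lecture~6]{FH}, only the diagrams
$(n-\ell,\ell)$ occur there. Let $\mathcal V$ be the sum of their isotypic
components. The scalar for $(n-\ell,\ell)$ is
$(\kappa)_{n-\ell}(\kappa-1)_\ell$. It is positive for $\ell=0$, where the
component has dimension one, and negative for $\ell\ge1$.
\end{proof}

We use the following standard property of such a form. If $y\in\mathcal V$
is nonzero and $\Bf(y,y)=0$, then $\Bf$ is negative semidefinite on
$y^\perp\subset\mathcal V$, and the null vectors of $y^\perp$ are the
multiples of $y$.

Let $\mu(s,t)$ be the largest number of the $2n$ coordinates that share one
value.

\begin{lemma}[Coincident points]\label{lem:coincident}
For $s,t\in\C^n$, we have $M=0$ if and only if $\mu>n$. If $\mu=n$ and
$\kappa>0$, then $Z\ne0$.
\end{lemma}

\begin{proof}
By the Frobenius--K\H{o}nig theorem, all $M_\pi$ vanish exactly when the
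matrix $(s_i-t_j)$ has a $k\times\ell$ zero submatrix with $k+\ell=n+1$.
This is the first assertion.

If $\mu=n$, let the value $z$ be taken by $k$ of the $s_i$ and $n-k$ of the
$t_j$. A nonzero $M_\pi$ must match these $s_i$ with the $k$ values
$t_j\ne z$. Hence every nonzero $M_\pi$ equals
$\prod_{s_i\ne z}(s_i-z)\prod_{t_j\ne z}(z-t_j)$. There is at least one, so
$Z$ is a positive multiple of the square of this number.
\end{proof}

\subsection{A two-point identity}
The mixed derivative $Z_{ij}$ involves both $\Bf(\partial_iM,\partial_jM)$
and $\Bf(M,\partial_i\partial_jM)$. The signature controls only the first.
The next identity eliminates the second.

\begin{lemma}[Two-point identity]\label{lem:two-point}
For $i\ne j$,
\[
 (s_i-s_j)\bigl\{\kappa Z_{ij}
 +2(1-2\kappa)\Bf(\partial_iM,\partial_jM)\bigr\}=Z_j-Z_i.
\]
\end{lemma}

\begin{proof}
Fix the other variables, and write $M(a,b)$ for $M$ at $(s_i,s_j)=(a,b)$.
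Put $W=\Bf(M(a,b),M(a',b'))$. On the diagonal $(a',b')=(a,b)$ we have
\[
 Z_i=2W_a,\quad Z_j=2W_b,\quad Z_{ij}=2(W_{ab}+W_{ab'}),\quad
 \Bf(\partial_iM,\partial_jM)=W_{ab'}.
\]
So we must show that, on this diagonal,
\begin{equation}\label{eq:W}
 (a-b)\{\kappa W_{ab}+(1-\kappa)W_{ab'}\}=W_b-W_a.
\end{equation}

Split the left vertex $i$ into a red end with variable $a$ and a blue end
with variable $a'$. Split $j$ in the same way, with variables $b,b'$. The
graph of $(\pi,\rho)$ becomes a union of cycles and two paths. Both paths
have even length, so each joins a red end to a blue end. Let
$U(a,a';b,b')$ be the total weight of the graphs whose paths join $a$ to
$a'$ and $b$ to $b'$, with a factor $\kappa$ for each remaining cycle.
Rejoining the ends closes two cycles in such a graph. The other graphs are
obtained by exchanging the two blue ends, and in them one cycle is closed.
Therefore
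\[
 W=\kappa^2U(a,a';b,b')+\kappa\,U(a,b';b,a').
\]

The polynomial $U$ is affine in each variable. Exchanging the colors along
one path shows that it is symmetric in $a,a'$ and in $b,b'$. Exchanging the
labels $i,j$ shows that it is symmetric in the two pairs. The polynomials
with these properties form a space of dimension six. It is spanned by
$aa'+bb'$ and the five elementary symmetric polynomials in the four
variables. As \eqref{eq:W} is linear in $U$, two checks suffice.

If $U$ is fully symmetric, so is $W$. Then $W_b-W_a=(a-b)W_{ab}$, and
$W_{ab}=W_{ab'}$ on the diagonal, which gives \eqref{eq:W}. If $U=aa'+bb'$,
then $W=\kappa^2(aa'+bb')+\kappa(ab'+ba')$, and both sides of \eqref{eq:W}
equal $\kappa(1-\kappa)(a-b)$.
\end{proof}

\subsection{Excluding degenerate real zeros}
We recall the local restrictions imposed by nonvanishing in a product of
half-planes.

\begin{lemma}[Local conditions at a real zero]\label{lem:local}
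Let $P$ be a real polynomial without zeros in $\Hp^N$. At any real zero of
$P$, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The nonzero first partial derivatives have a common sign.
\item If $P_i=0$ and $P_{ii}\ne0$, then $P_j=0$ and
$P_{ij}^2\ge P_{ii}P_{jj}$ for every $j\ne i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Translate the zero to the origin. By Hurwitz's theorem, the linear form
$\lim_{\varepsilon\downarrow0}P(\varepsilon z)/\varepsilon$ either vanishes
identically or has no zero in $\Hp^N$. This gives (i).

Let $p(\xi,\eta)$ be the restriction of $P$ to the coordinates $i,j$. Again
by Hurwitz, $p(\cdot,\eta)$ is real-rooted or zero for each real $\eta$.
Hence both limits
\[
 \lim_{\varepsilon\downarrow0}\varepsilon^{-2}p(\varepsilon\xi,\pm\varepsilon^2)
 =\tfrac12P_{ii}\xi^2\pm P_j
\]
are real-rooted, so $P_j=0$. Then $2\varepsilon^{-2}p(\varepsilon\xi,\varepsilon)$
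tends to $P_{ii}\xi^2+2P_{ij}\xi+P_{jj}$, which is also real-rooted.
\end{proof}

\begin{proposition}[Transversality of real zeros]\label{prop:transversal}
Let $1/3<\kappa<1$, and suppose that $Z$ has the Grace property. At every
real point with $Z=0$ and $M\ne0$, all $2n$ first partial derivatives of $Z$
are nonzero.
\end{proposition}

\begin{proof}
Since $Z(s,t)=Z(t,s)$, it suffices to treat the derivatives $Z_i$. By
Lemma~\ref{lem:coincident}, we have $\mu\le n-1$ at the given point.

We first show that
\begin{equation}\label{eq:strict}
 Z_k=0\quad\Longrightarrow\quad Z_{kk}<0.
\end{equation}
Indeed, $Z_k=2\Bf(M,\partial_kM)$ and
$Z_{kk}=2\Bf(\partial_kM,\partial_kM)$, and $M$ is a nonzero null vector of
$\mathcal V$. Thus $Z_k=0$ gives $Z_{kk}\le0$, with equality only if
$\partial_kM=cM$ for some real $c$. Here $c\ne0$, because
$M_\pi=(s_k-t_{\pi(k)})\,\partial_kM_\pi$ and $M\ne0$. Replacing $s_k$ by
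$s_k-1/c$ would then make $M$ vanish. But changing one coordinate leaves
$\mu\le n$, contrary to Lemma~\ref{lem:coincident}. This proves
\eqref{eq:strict}.

Suppose now that $Z_i=0$. Since $\mu\le n-1$, there is an index $j$ with
$s_j\ne s_i$. Apply \eqref{eq:strict}, and apply Lemma~\ref{lem:local}(ii)
to $Z(s,-t)$. We obtain $Z_j=0$ and
\begin{equation}\label{eq:lower}
 Z_{ij}^2\ge Z_{ii}Z_{jj}>0.
\end{equation}
Lemma~\ref{lem:two-point} now reads
$\kappa Z_{ij}=2(2\kappa-1)\Bf(\partial_iM,\partial_jM)$. Both
$\partial_iM$ and $\partial_jM$ lie in $M^\perp$, where $-\Bf$ satisfies the
Cauchy--Schwarz inequality. Hence
\[
 \kappa^2Z_{ij}^2\le(2\kappa-1)^2Z_{ii}Z_{jj}.
\]
With \eqref{eq:lower}, this gives $\kappa\le|2\kappa-1|$, which is false
for $1/3<\kappa<1$.
\end{proof}

\section{Continuation in the cycle weight}\label{sec:continuation}

Proposition~\ref{prop:transversal} says nothing at points where $M=0$, and
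a sequence of zeros could also escape to infinity. A M\"obius normalization
removes both difficulties.

\begin{lemma}[Normalization of separated configurations]\label{lem:normalize}
Given a sequence in $\Hp^n\times(-\Hp)^n$, one can pass to a subsequence and
apply an element of $\mathrm{SL}_2(\R)$ to each term so that the sequence
converges in $\C^{2n}$ to a point with $M\ne0$.
\end{lemma}

\begin{proof}
Any $n+1$ of the $2n$ labelled points include points of both half-planes.
So their diameter is positive and their convex hull meets $\R$. In each
term choose $n+1$ points of least diameter. By an increasing real affine
map, arrange that this diameter is $1$ and that their convex hull contains
$0$. These points then lie in the closed unit disk.

Pass to a subsequence on which all $2n$ points converge on the Riemann
sphere. At most $n-1$ of them tend to infinity. No $n+1$ of them have a
common finite limit, because their diameter is at least $1$. Finally apply
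$z\mapsto-1/(z-c)$, where $c$ is real and differs from all the limits. The
new limit is finite and has $\mu\le n$. By Lemma~\ref{lem:coincident} it
has $M\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grace}]
Fix $n$, and let $\Sigma$ be the set of $\kappa\in[1/3,1]$ for which
$Z_\kappa$ has the Grace property. It contains $1/2$ by
Lemma~\ref{lem:classical}. It is closed by Hurwitz's theorem, since
$Z_\kappa\not\equiv0$ by Lemma~\ref{lem:coincident}. By connectedness, it
suffices to show that $\Sigma\cap(1/3,1)$ is open.

Suppose that $\kappa\in\Sigma\cap(1/3,1)$ is a limit of weights
$\kappa^{(k)}\notin\Sigma$. Choose a zero of each $Z_{\kappa^{(k)}}$ in
$\Hp^n\times(-\Hp)^n$. By \eqref{eq:mobius} and Lemma~\ref{lem:normalize},
we may assume that these zeros converge to a finite point with $M\ne0$.
This point lies in the product of the closed half-planes, and $Z_\kappa$
vanishes there.

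Assume first that the limit has some nonreal coordinates. Regard $Z_\kappa$
as a polynomial in those coordinates, with the real ones fixed. By Hurwitz,
it is either zero-free in the corresponding open half-planes or identically
zero. Hence it is identically zero. The vector $M$ is not identically zero
in those coordinates, so we can give them real values with $M\ne0$. At the
resulting real zero of $Z_\kappa$, the partial derivatives in those
coordinates vanish. This contradicts Proposition~\ref{prop:transversal}.

The limit is therefore real. Use the coordinates $z=(s,-t)$. By
Proposition~\ref{prop:transversal} and Lemma~\ref{lem:local}(i), all first
partial derivatives of $Z_\kappa$ at the limit are nonzero and have one sign
$\epsilon$. Put $P=\epsilon Z_{\kappa^{(k)}}$. For large $k$, all first
partial derivatives of $P$ have positive real part on a fixed complex ball
about the limit. For $z=\xi+\ii\eta$ in this ball, with $\xi$ real and all
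$\eta_l>0$, we get
\[
 \Im P(z)=\sum_{l=1}^{2n}\eta_l\int_0^1
 \Re\frac{\partial P}{\partial z_l}(\xi+\ii\tau\eta)\,d\tau>0.
\]
For large $k$ the chosen zero is such a point, a contradiction.
\end{proof}

Theorem~\ref{thm:grace} and Corollary~\ref{cor:reduction} prove
\eqref{eq:composition} for $\kappa_0=\kappa_1\in[1/3,1]$.

\section{Sharpness and the integrality obstruction}\label{sec:sharp}

Both obstructions come from polynomials with zeros only at the endpoints.

\subsection{Endpoint binomials}
Put
\[
 g=(J-n\kappa_1)x^n=n(n+\kappa_0-1)x^{n-1}(x-1)\in\Pc_n(0).
\]
Let $f=x^k(1-x)^\ell$ with $k,\ell\ge1$ and $k+\ell=n$. By \eqref{eq:gauge},
the polynomial $f\cmp g=(J-n\kappa_1)f$ is $x^{k-1}(1-x)^{\ell-1}$ times a
quadratic of exact degree two that vanishes at neither endpoint. For
$A,B>0$, the minimum of $A/x+B/(1-x)$ on $(0,1)$ is $(\sqrt A+\sqrt B)^2$.
Hence
\begin{equation}\label{eq:obstruction}
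\begin{aligned}
 \max_{0<x<1}\frac{(f\cmp g)(x)}{f(x)}
 &=n(1-\kappa_1)+\Bigl(\sqrt{k(\ell+\kappa_1-1)}
   -\sqrt{\ell(k+\kappa_0-1)}\Bigr)^2\\
 &\le n(1-\kappa_1)+|k(\kappa_1-1)-\ell(\kappa_0-1)|.
\end{aligned}
\end{equation}
If the last expression is negative, the quadratic has no zero in $[0,1]$,
and $f\cmp g\notin\Pc_n(0)$.

\begin{proof}[Proof of sharpness in Theorem~\ref{thm:main}]
For $\kappa_0=\kappa_1=\kappa>1$, the bound in \eqref{eq:obstruction} is
$(\kappa-1)(|k-\ell|-n)<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unequal}\textup{(ii)}]
Apply Lemma~\ref{lem:kernel} to $x^j$ and $(1-x)^n$. We may set $v_1=0$. In
the variables $\varepsilon=u_1-u_2$, $u_2$ and $v_2$, the kernel is
\[
 \sum_{i\ge0}\frac{(\kappa_0)_i}{i!}
 \bigl((1-x)\varepsilon v_2\bigr)^i(1-u_2v_2)^{-\kappa_1-i},
\]
and the differential operator is
$\partial_\varepsilon^j\partial_{u_2}^{n-j}\partial_{v_2}^n$. Therefore
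\[
 x^j\cmp(1-x)^n=\frac{(\kappa_1)_n}{(\kappa_0)_n}\,
 \frac{(\kappa_0)_j}{(\kappa_1)_j}\,(1-x)^j.
\]
So $(1-x)^n\cmp(1-x)^n$ is proportional to
${}_2F_1(-n,\kappa_0;\kappa_1;1-x)$. Put $1-x=z/n$ and let $n\to\infty$. The
hypothesis makes $\varphi(z)={}_1F_1(\kappa_0;\kappa_1;-z)$ a locally uniform
limit of polynomials with only positive zeros. This is known to force
integrality (see \cite{Sokal}), and we include the short argument.

By the Laguerre--P\'olya theorem \cite[Chapter~VIII]{Levin}, such a limit
has the form $e^{-cz}\prod(1-z/z_i)$ with $z_i>0$. Kummer's transformation
gives
\[
 \psi(z):=e^z\varphi(z)={}_1F_1(\kappa_1-\kappa_0;\kappa_1;z).
\]
Suppose that $\kappa_0-\kappa_1$ is not a nonnegative integer. Then the
Taylor coefficients of $\psi$ are nonzero and eventually of one sign, so
$\psi$ has finitely many positive zeros. Thus $\psi$ is $e^{c'z}$ times a
polynomial. The highest-order terms in
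$z\psi''+(\kappa_1-z)\psi'=(\kappa_1-\kappa_0)\psi$ give $c'\in\{0,1\}$.
Then $\psi$ or $\varphi$ is a polynomial, although neither series
terminates. This proves integrality.

If $\kappa_1>1$, then now also $\kappa_0>1$. Choose $k$ nearest to
$n(\kappa_0-1)/(\sigma-2)$. For large $n$ we have $k,\ell\ge1$, and the bound
in \eqref{eq:obstruction} is at most $n(1-\kappa_1)+(\sigma-2)/2<0$. This
contradicts the hypothesis, so $\kappa_1\le1$.
\end{proof}

\subsection{Limits of the cycle-weighted theorem}

\begin{example}[Two equilateral triangles]\label{ex:cubic}
Let $n=3$, $\omega=e^{2\pi\ii/3}$, $t=(1,\omega,\omega^2)$ and $s=\zeta t$.
The even permutations give $M_\pi=(\zeta-\omega^k)^3$ for $k=0,1,2$, and
each odd one gives $\zeta^3-1$. Hence
\[
 Z_\kappa=6\kappa(\kappa+1)
 \bigl\{(\kappa+2)(\zeta^3-1)^2+9(1-\kappa)\zeta^3\bigr\}.
\]
For $\kappa>0$, this reciprocal polynomial has a zero in $|\zeta|<1$ unless
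$0\le9(1-\kappa)\le4(\kappa+2)$. So the Grace property fails for $\kappa>1$
and for $0<\kappa<1/13$.
\end{example}

The failure at small $\kappa$ concerns Theorem~\ref{thm:grace} and does not
by itself disprove \eqref{eq:composition}. The table records what we prove
about the validity of \eqref{eq:composition} in all degrees.

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}ll@{}}
\hline
Parameters & Conclusion\\
\hline
$\kappa_0=\kappa_1\in[1/3,1]$ & holds\\
$\kappa_1=1$ with $\kappa_0\in\mathbb Z_{\ge1}$, or $(3/2,1/2)$ & holds\\
$\kappa_1>1$, or $\kappa_0-\kappa_1\notin\mathbb Z_{\ge0}$ & fails\\
$\kappa_0=\kappa_1<1/3$ & not decided\\
$\kappa_1<1$ and $\kappa_0-\kappa_1\in\mathbb Z_{\ge1}$, except $(3/2,1/2)$
 & not decided\\
\hline
\end{tabular}
\end{center}

\section{Zero angles, sharp strips and arithmetic applications}
\label{sec:applications}

\subsection{A contraction inequality}
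Write the zeros of $f\in\Pc_n(0)$ as $\sin^2(\theta_k(f)/2)$, with
$0\le\theta_1(f)\le\cdots\le\theta_n(f)\le\pi$. The complex form of the
composition theorem controls each of these angles.

\begin{corollary}[Contraction of zero angles]\label{cor:contraction}
For admissible parameters and $f,\tilde f,g\in\Pc_n(0)$,
\[
 \max_k|\theta_k(f\cmp g)-\theta_k(\tilde f\cmp g)|
 \le\max_k|\theta_k(f)-\theta_k(\tilde f)|.
\]
In particular, $|\theta_k(f\cmp g)-\theta_k(g)|\le\theta_n(f)$ for every $k$.
\end{corollary}

\begin{proof}
Let $d$ be the right side. For $\varepsilon\in\C$, let $f_\varepsilon$ be the
monic polynomial with angles
$(1-\varepsilon)\theta_k(f)+\varepsilon\theta_k(\tilde f)$. By
\eqref{eq:composition}, every solution $\psi$ of
$(f_\varepsilon\cmp g)(\sin^2(\psi/2))=0$ satisfies
$|\Im\psi|\le d\,|\Im\varepsilon|$.

This is a polynomial equation of degree $2n$ in $e^{\ii\psi}$. Its
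coefficients are entire in $\varepsilon$, and the two extreme ones are
nonzero constants. Outside a discrete set of $\varepsilon$, its solutions
are therefore locally holomorphic. At real $\varepsilon$ the preceding
bound gives $|\psi'(\varepsilon)|\le d$. So the continuous functions
$\theta_k(f_\varepsilon\cmp g)$ have derivative at most $d$ in modulus at all
but finitely many points of $[0,1]$. Integration proves the inequality. For
the last assertion take $\tilde f=x^n$.
\end{proof}

\subsection{The optimal strip for Legendre multipliers}
Let $\kappa_0=\kappa_1=1$. As in \cite{Jin}, an even function $F$ defines
the spectral multiplier $T_FR_k=F(k+\frac12)R_k$. For $n\ge2$ put
\[
 h_n=\frac{(2n+1)\sqrt{2n-1}+\sqrt{4n^2-2n-1}}{4n}.
\]
Thus $h_2\approx1.497$ and $h_n\sim\sqrt{n/2}$.

\begin{theorem}[Sharp Legendre strip]\label{thm:strip}
Let $n\ge2$, and let $F\not\equiv0$ be an even real entire function of order
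at most one with all zeros in $|\Re u|\le h_n$. Then
$T_F\Pc_n(r)\subseteq\Pc_n(r)$ for every $r\ge0$. Every wider strip contains
the zeros of an even real quartic $F$ for which $T_Fx^n$ has nonreal zeros.
\end{theorem}

\begin{proof}
A factor $u^2-u_0^2$ of $F$ corresponds to the operator
$J+\frac14-u_0^2$. Put $w=(n+\frac12)^2-u_0^2$, and consider the closed
convex set
\[
 \mathcal K=\{w\in\C:(n-1)|w|\le n(\Re w-n)\}\subseteq\{\Re w\ge n^2\}.
\]
Recall that $Jx^j=j(j+1)x^j-j^2x^{j-1}$. For real $w\in\mathcal K$, the
factor sends $x^n$ to $x^{n-1}(wx-n^2)\in\Pc_n(0)$. For nonreal $w$, the
factor and its conjugate together send $x^n$ to
\begin{equation}\label{eq:quartet}
 x^{n-2}\bigl\{|w|^2x^2-2n^2(\Re w-n)x+n^2(n-1)^2\bigr\}.
\end{equation}
If $w\in\mathcal K$, the quadratic has positive real zeros with product less
than $1$. Its value at $1$ is $|w-n^2|^2+n^2>0$, so both zeros lie in
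$(0,1)$. By Corollary~\ref{cor:test}, all these operators preserve
$\Pc_n(r)$.

We next show that the strip is mapped into $\mathcal K$. The number $h=h_n$
is the positive root of
\begin{equation}\label{eq:h}
 2nh^2-n^2=h\sqrt{4n^2-2n-1}.
\end{equation}
The line $\Re u_0=h$ is mapped onto the parabola $(\Im w)^2=4h^2(y-y_0)$,
where $y=\Re w$ and $y_0=(n+\frac12)^2-h^2$. On this parabola,
\[
 n^2(y-n)^2-(n-1)^2|w|^2=(2n-1)(y-y_*)^2,\qquad
 y_*=\frac{n^3+2(n-1)^2h^2}{2n-1}.
\]
Indeed, the left side is a quadratic in $y$ with discriminant
$4(n-1)^2\{(2nh^2-n^2)^2-(4n^2-2n-1)h^2\}=0$. The identity excludes $y=n$.
The parabola is connected and $y$ is unbounded above on it, so $y>n$
throughout. Hence the parabola lies in $\mathcal K$. So does its convex
hull, which is the image of the strip.

By Hadamard's theorem and parity, $F$ is a locally uniform limit of even
real polynomials whose zeros are zeros of $F$. Their multipliers are
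constant multiples of products of the operators above. Also
$F(n+\frac12)\ne0$, because $0\notin\mathcal K$. The degree is therefore
retained in the limit, and $T_F$ preserves $\Pc_n(r)$.

For sharpness, \eqref{eq:h} gives $h^2-n/2\ge h\sqrt{11}/4$. This yields
$h>1.49$, and then $h^2-n/2>6/5$. Consequently
\begin{align*}
 (2n-1)(y_*-y_0)&=(2n^2-2n+1)(h^2-\tfrac n2)-(2n^2-n-\tfrac14)\\
 &>\tfrac1{20}(8n^2-28n+29)>0.
\end{align*}
So the parabola meets $\partial\mathcal K$ at a nonreal point $w_*$. The
image of any wider strip contains $w_*-\varepsilon$ for small
$\varepsilon>0$. At such a point the quadratic in \eqref{eq:quartet} has
negative discriminant.
\end{proof}

\subsection{Dedekind zeta multipliers}
Let $K$ be a number field, and let $\Xi_K(s)=s(s-1)\Lambda_K(s)$, where
$\Lambda_K$ is the completed Dedekind zeta function. The function
$\Xi_K(\frac12+u)$ is even, real and entire of order one, and its zeros lie
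in $|\Re u|\le\frac12$. Its derivatives of even order have the same
properties, by the Gauss--Lucas and Hurwitz theorems
\cite[Section~2]{Jin}. Applying Theorem~\ref{thm:strip} to
$F(u)=\Xi_K^{(2j)}(\frac12+\delta u)$ gives the following unconditional
statement.

\begin{corollary}[Multipliers from completed zeta values]
Let $n\ge2$, $j\ge0$ and $\delta\ge1/(2h_n)$. The Legendre multiplier with
\[
 \gamma_k=\Xi_K^{(2j)}\bigl(\tfrac12+\delta(k+\tfrac12)\bigr)
\]
preserves $\Pc_n(r)$ for every $r\ge0$. In particular, the polynomial
\eqref{eq:legendre-test} formed from these values has all its zeros in
$[-1,1]$.
\end{corollary}

\end{document}
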